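\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Y}{\mathbf Y}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{MORI DOMAINS, PULLBACKS AND POWER SERIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the power series ring over an integrally closed Mori domain is an integrally closed Mori domain. This settles the power series counterpart of Querr\'e's 1980 theorem on polynomial rings. More generally, over a seminormal Mori domain, the power series ring and the polynomial ring in any set of indeterminates are Mori. The proof bounds chains of divisorial ideals in a pullback, in the language of a glued star operation. It then shows that, relative to any one nonzero element, a seminormal Mori domain is built by finitely many intersections and pullbacks from discrete valuation rings and rings in which that element is a unit. We also prove, for an arbitrary domain $R$, that if $R[[X]]$ is Mori, then so is the power series ring over $R$ in any set of indeterminates.
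\end{abstract}

\section{Introduction and preliminary results}

A Mori domain is an integral domain with the ascending chain condition on integral divisorial ideals. These rings form a common generalization of Noetherian domains and Krull domains, and their systematic study goes back to J.~Querr\'e \cite{Q1}. V.~Barucci's survey \cite{B2} gives an account of the theory.

Both the Noetherian property and the Krull property pass from $R$ to $R[X]$ and to $R[[X]]$, and it is an old problem to decide how far this holds for Mori domains. Querr\'e \cite{Q2} proved in 1980 that $R[X]$ is Mori when $R$ is Mori and integrally closed. M.~Roitman obtained the same conclusion for Mori domains containing an uncountable field \cite{R1}. He also constructed Mori domains for which $R[X]$, and therefore $R[[X]]$, is not Mori \cite{R2}. So some hypothesis is needed, and the natural one is Querr\'e's:

\smallskip
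\centerline{\emph{If $R$ is an integrally closed Mori domain, is $R[[X]]$ a Mori domain?}}
\smallskip

\noindent To our knowledge this question has remained open, as has the extension of Querr\'e's theorem to all seminormal Mori domains. The polynomial argument describes divisorial ideals by their contents. This description fails for series: even over a factorial domain, $R[[X]]$ may have nontrivial divisor classes \cite{S}.

Pullbacks have long been used to construct and analyse Mori domains (see \cite{BG}, \cite{D}, \cite{R1}). The work closest to ours is Barucci's study of seminormal Mori domains \cite{B1}. There such a domain $R$ is compared, through pullbacks, with its complete integral closure $R^*$. This method is effective when $(R:R^*)\neq(0)$, and we claim no novelty for the Mori property in that case. In general the conductor is zero, and $R^*$ need not be Mori \cite{R3}. Power series over strong Mori domains were studied by M.~H.~Park \cite{P}.

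The first ingredient is a bound on chains in a pullback, which we phrase in the framework of M.~Fontana and M.~H.~Park \cite{FP} for projecting, lifting and glueing star operations. On a pullback $A=\varphi^{-1}(D)\subseteq B$, they close an ideal $I$ by combining a closure of $IB$ with the preimages of closures of the projections $\varphi(yI)$, for $y\in(A:I)$. We let $y$ range over $(B:I)$ instead. If $B$ is Mori, this set of multipliers is eventually constant along an ascending chain, and the projections then contribute only finitely many further steps. The second ingredient is to fix one element $a$ and induct on the divisorial primes containing it. The complete integral closure plays no role.

Section 2 constructs the glued operation and uses it to characterize the seminormal Mori domains (Corollary \ref{cor:structure}). Section 3 answers the question above in the affirmative. We show that $R[[X]]$ is Mori for every seminormal Mori domain $R$ (Corollary \ref{cor:main}), and that it is integrally closed when $R$ is (Theorem \ref{thm:normal}). We then describe its divisorial primes and pass to arbitrary sets of indeterminates (Theorem \ref{thm:many}).

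\bigskip

Let $A$ be a domain with quotient field $F$. For $A$-submodules $E,E'$ of $F$, we write $(E:E'):=\{z\in F\mid zE'\subseteq E\}$. For a nonzero fractional ideal $I$, we set $I^{-1}:=(A:I)$ and $I^v:=(I^{-1})^{-1}$. Thus $I^v$ is the intersection of the principal fractional ideals containing $I$, and $I$ is \emph{divisorial} if $I=I^v$. If $A\subseteq B$, the symbol $(IB)^v$ refers to the $v$-operation of $B$. A \emph{star operation} is an extensive, order-preserving, idempotent map on the nonzero fractional ideals that fixes $A$ and commutes with multiplication by nonzero elements of $F$.

An \emph{overring} of $A$ is a ring between $A$ and $F$, and a DVR is a discrete valuation ring of rank one. The domain $A$ is \emph{seminormal} if $z\in F$ and $z^2,z^3\in A$ imply $z\in A$. Integrally closed domains are seminormal, and localizations of seminormal domains are seminormal.

Let $0\ne f\in A$. We say that $A$ is \emph{Mori at $f$} if the divisorial ideals $I$ with $f\in I\subseteq A$ satisfy the ascending chain condition. Thus $A$ is Mori if and only if it is Mori at every nonzero element. We denote by $\ell_A(f)$ the supremum of the numbers of strict inclusions in finite chains of such ideals.

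We use the following standard facts about a Mori domain $R$ (see \cite{B2}, \cite{HLV}).

\begin{itemize}
\item[(M1)] Every nonzero fractional ideal $I$ contains a finitely generated ideal $J$ with $J^v=I^v$.
\item[(M2)] Every ring of fractions $R_S$ is Mori, and $(R:I)R_S=(R_S:IR_S)$ for every nonzero fractional ideal $I$. In particular, divisorial ideals extend to divisorial ideals.
\item[(M3)] A prime minimal over a proper divisorial ideal is divisorial.
\item[(M4)] If $R$ is local with nonzero principal maximal ideal, then $R$ is a DVR.
\end{itemize}

The next two lemmas are also known. We include their short proofs.

\begin{lemma}[cf.\ \cite{HLV}]\label{lem:finite}
Let $R$ be a Mori domain and $0\ne a\in R$. The set $\cP(a)$ of divisorial primes containing $a$ is finite.
\end{lemma}

\begin{proof}
The map $I\mapsto aI^{-1}$ is an order-reversing involution on the integral divisorial ideals containing $a$, so these ideals satisfy both chain conditions. If $\cP(a)$ were infinite, Ramsey's theorem would therefore give pairwise incomparable $P_1,P_2,\ldots\in\cP(a)$. The ideals $P_1\cap\dots\cap P_n$ would then form a strictly descending chain, a contradiction.
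\end{proof}

\begin{lemma}\label{lem:meet}
Let $A=\bigcap_\lambda A_\lambda$, where the $A_\lambda$ are subrings of a field. Suppose that $0\neq f\in A$ is a unit in all but finitely many $A_\lambda$. Then $\ell_A(f)\le\sum_\lambda\ell_{A_\lambda}(f)$. If every $A_\lambda$ is Mori at $f$, then so is $A$.
\end{lemma}

\begin{proof}
Let $I$ be a divisorial ideal of $A$. If $I\subseteq zA$, then $\bigcap_\lambda(IA_\lambda)^v\subseteq\bigcap_\lambda zA_\lambda=zA$. Hence $I=\bigcap_\lambda(IA_\lambda)^v$. A strict inclusion between integral divisorial ideals containing $f$ thus remains strict in some $A_\lambda$ in which $f$ is not a unit.
\end{proof}

\section{Divisorial ideals and pullbacks}

Two kinds of pullback will occur.

\begin{itemize}
\item[\bf(P)] \textsl{$A\subseteq B$ are domains with a common nonzero ideal $\m$. The ideal $\m$ is prime in $A$, it is an intersection $\q_1\cap\dots\cap\q_r$ of finitely many primes of $B$, and $A=B\cap A_\m$.} We write $\varphi:B\to C:=B/\m$ for the projection and set $D:=A/\m$, so that $A=\varphi^{-1}(D)$.

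\item[\bf(P$^+$)] \textsl{In addition, $D$ is a field.} In this case we call $A$ a \emph{pinching} of $B$.
\end{itemize}

In both cases $A$ and $B$ have the same quotient field. When $D$ is a field, the equality $A=B\cap A_\m$ is automatic. Indeed, if $b\in B$, $s\in A\setminus\m$ and $sb\in A$, then $\varphi(b)=\varphi(s)^{-1}\varphi(sb)\in D$.

Assume (P). For $E\subseteq C$, let $E^\natural$ be the intersection of those among the sets $C,\ D,\ \q_1/\m,\dots,\q_r/\m$ that contain $E$. Following the pattern of \cite[Proposition 2.1]{FP}, for each nonzero fractional ideal $I$ of $A$ we put
\[
I^\diamond:=(IB)^v\ \cap\bigcap_{0\ne y\in(B:I)}y^{-1}\varphi^{-1}\bigl(\varphi(yI)^\natural\bigr).
\]

\begin{proposition}\label{prop:star}
In situation {\rm(P)}, $\diamond$ is a star operation on $A$, and every divisorial ideal of $A$ is $\diamond$-closed. The ideal $I^\diamond$ depends only on the modules $(B:I)$, $(A:I)$ and $(\q_i:I)$, $1\le i\le r$.
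\end{proposition}

\begin{proof}
By definition, $I^\diamond$ is the intersection of the modules $y^{-1}E$, where $E$ is one of $B,A,\q_1,\dots,\q_r$ and $0\ne y\in(E:I)$. This proves the last assertion. It also shows that $\diamond$ is a closure operation commuting with multiplication by nonzero elements. Taking $E=A$ gives $I\subseteq I^\diamond\subseteq I^v$, and the remaining assertions follow.
\end{proof}

Along a chain, very little information about the projections $\varphi(yI)$ is needed. Set
\[
\Sigma(I):=\{i\mid I(B:I)\not\subseteq\q_i\},\qquad
\varepsilon(I):=\begin{cases}0&\text{if }I(A:I)\subseteq\m,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:rigid}
In situation {\rm(P)}, let $I\subseteq I'$ be nonzero ideals of $A$ such that
\[
(B:I)=(B:I'),\qquad \Sigma(I)=\Sigma(I'),\qquad\varepsilon(I)=\varepsilon(I').
\]
Then $I^\diamond=(I')^\diamond$.
\end{proposition}

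\begin{proof}
Put $J:=(B:I)=(B:I')$. By Proposition \ref{prop:star}, it suffices to prove two claims.

\smallskip
\textbf{Claim 1.} \textsl{$(\q_i:I)=(\q_i:I')$ for every $i$.}

If $i\notin\Sigma(I)$, both modules equal $J$. Otherwise choose $x_0\in I$ and $y_0\in J$ with $x_0y_0\notin\q_i$. For $y\in(\q_i:I)$ and $x\in I'$ we have
\[
(xy)(x_0y_0)=(x_0y)(xy_0).
\]
The four factors lie in $B$, and $x_0y\in\q_i$. Hence $xy\in\q_i$. The other inclusion is clear.

\smallskip
\textbf{Claim 2.} \textsl{$(A:I)=(A:I')$.}

If $\varepsilon(I)=0$, then $(A:I)=(\m:I)=\bigcap_i(\q_i:I)$, and likewise for $I'$. So Claim 1 applies.

Suppose that $\varepsilon(I)=1$. Choose $x_0\in I$, $y_0\in(A:I)$, $x_1\in I'$ and $y_1\in(A:I')$ such that $x_0y_0$ and $x_1y_1$ lie outside $\m$. The element $s:=x_0y_1$ belongs to $A$. Since $x_1y_0\in B$ and
\[
s(x_1y_0)=(x_0y_0)(x_1y_1)\notin\m,
\]
we have $s\notin\m$. Now let $y\in(A:I)$ and $x\in I'$. Then $xy\in B$ and $sxy=(x_0y)(xy_1)\in A$. Thus $xy\in B\cap A_\m=A$. Again the other inclusion is clear.
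\end{proof}

\begin{corollary}\label{cor:pullback}
In situation {\rm(P)}, let $0\ne f\in A$. If $B$ is Mori at $f$, then so is $A$. Moreover,
\[
\ell_A(f)+1\le2(r+1)\bigl(\ell_B(f)+1\bigr).
\]
\end{corollary}

\begin{proof}
Consider a chain of integral divisorial ideals $I$ of $A$ containing $f$, and group its members according to the value of $(IB)^v$. Within one group, $(B:I)$ is constant. Hence $\Sigma(I)$ increases with $I$ and takes at most $r+1$ values. By Propositions \ref{prop:star} and \ref{prop:rigid}, each group has at most $2(r+1)$ members. Both assertions follow.
\end{proof}

\begin{remark}
Results on the descent of the Mori property in pullbacks of this kind go back to \cite{BG} and \cite{R1}. The form given here concerns one element at a time. We shall need it for rings $B$ that are known to be Mori only at $f$.
\end{remark}

We now look for pinchings inside a given Mori domain. Part (a) of the next proposition is the kind of diagram considered in \cite{B1}. Part (b) supplies the inductive step.

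\begin{proposition}\label{prop:local}
Let $R$ be a local Mori domain whose maximal ideal $M$ is divisorial. Put $T:=(M:M)$ and $\Omega:=\bigcup_{n\ge1}(R:M^n)$. Assume that $T/M$ is reduced. Then:
\begin{itemize}
\item[\rm(a)] $R$ is a pinching of $T$, with common ideal $M$;
\item[\rm(b)] $T=\Omega\cap V_1\cap\dots\cap V_s$ for some DVR overrings $V_1,\dots,V_s$ of $T$, where $s\geq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $M=(R:M^{-1})$, the ring $T=(R:MM^{-1})$ is a divisorial fractional ideal of $R$. Thus every divisorial ideal of $T$ is a divisorial fractional ideal of $R$. The divisorial fractional ideals of $R$ contained in $T$ satisfy the ascending chain condition, so $T$ is Mori.

(a) The annihilator in $C:=T/M$ of the image of a set $E\subseteq T$ has preimage $T\cap\bigcap_{0\ne e\in E}e^{-1}M$, which is divisorial over $R$. Hence $C$ has the ascending chain condition on annihilators.

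Let $\p_\lambda=\ann(c_\lambda)$ be the distinct maximal elements among the annihilators of nonzero elements of $C$. They are pairwise incomparable primes, and $c_\lambda\notin\p_\lambda$ because $C$ is reduced. For $\lambda\ne\mu$, the relations $c_\lambda\p_\lambda=0$ and $\p_\lambda\not\subseteq\p_\mu$ give $c_\lambda\in\p_\mu$, that is, $c_\lambda c_\mu=0$. An infinite sequence of these elements would produce the strictly ascending chain $\ann(c_n,c_{n+1},\dots)$. So there are finitely many $\p_\lambda$.

If $c\neq0$, choose $\lambda$ with $\ann(c)\subseteq\p_\lambda$. Then $cc_\lambda\ne0$, so $c\notin\p_\lambda$. Thus the $\p_\lambda$ have zero intersection, and $M=Q_1\cap\dots\cap Q_r$ for pairwise incomparable primes $Q_i$ of $T$. As $R/M$ is a field, (a) follows.

(b) Let $V_1,\dots,V_s$ be those rings $T_{Q_i}$ that are DVRs. Since $TM\subseteq R$, the inclusion $\subseteq$ holds. Suppose that $z$ lies in $\Omega$ and in every $V_j$, but not in $T$. Let $n\ge1$ be least such that $zM^n\subseteq T$, and choose $w\in zM^{n-1}\setminus T$. Then $wM\subseteq T$, and $w$ lies in every $V_j$.

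Since $w\notin T$, we have $wM\not\subseteq M$, so $wM\not\subseteq Q_i$ for some $i$. Consequently $wMT_{Q_i}=T_{Q_i}$. But $MT_{Q_i}=Q_iT_{Q_i}$, so the maximal ideal of $T_{Q_i}$ is generated by $w^{-1}$. By (M2) and (M4), $T_{Q_i}$ is one of the $V_j$. It does not contain $w$, a contradiction.
\end{proof}

For a divisorial prime $P$ of a Mori domain $R$, write
\[
T(P):=(PR_P:PR_P),\qquad\Omega(P):=\bigcup_{n\ge1}(R_P:P^nR_P).
\]
We call $P$ \emph{reduced} if $T(P)/PR_P$ is a reduced ring. By (M2), Proposition \ref{prop:local} then applies to $R_P$.

\begin{lemma}\label{lem:transform}
Let $R$ be a Mori domain and $0\ne a\in R$. Then:
\begin{itemize}
\item[\rm(a)] $R=R[1/a]\cap\bigcap\{R_P\mid P\in\cP(a)\}$;
\item[\rm(b)] $\Omega(P)=R_P[1/a]\cap\bigcap\{R_Q\mid Q\in\cP(a),\ Q\subsetneq P\}$ for every $P\in\cP(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases the inclusion $\subseteq$ is clear. Let $z\ne0$ belong to the right-hand side, and set $H:=R\cap z^{-1}R$. This is a divisorial ideal. Every prime $Q$ minimal over $H$ is divisorial by (M3), and satisfies $z\notin R_Q$.

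(a) Here $H$ contains a power of $a$, so such a prime $Q$ would belong to $\cP(a)$. This is impossible, whence $H=R$.

(b) Here $HR_P$ contains a power of $a$. A prime $Q\subseteq P$ minimal over $H$ therefore belongs to $\cP(a)$, and must equal $P$. Thus the radical of $HR_P$ contains $M:=PR_P$. By (M1), applied to $R_P$, we have $M=J^v$ for a finitely generated ideal $J$ of $R_P$. For some $n$ we get $zJ^n\subseteq R_P$, and then $zM^n\subseteq z(J^n)^v\subseteq R_P$.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $R$ be a Mori domain and $0\ne a\in R$. Let $\cG$ be a set of overrings of $R$ such that:
\begin{itemize}
\item[\rm(G1)] $\cG$ contains every overring in which $a$ is a unit;
\item[\rm(G2)] $\cG$ contains every DVR overring;
\item[\rm(G3)] $\cG$ is closed under finite intersections;
\item[\rm(G4)] $R_P\in\cG$ for every $P\in\cP(a)$ that is not reduced.
\end{itemize}
If $R\notin\cG$, then there is a reduced prime $P\in\cP(a)$ with $T(P)\in\cG$ and $R_P\notin\cG$. In particular, $R\in\cG$ if $\cG$ also contains every overring of $R$ that is a pinching of a member of $\cG$.
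\end{theorem}

\begin{proof}
By Lemmas \ref{lem:finite} and \ref{lem:transform}(a), some $P\in\cP(a)$ satisfies $R_P\notin\cG$. Choose $P$ minimal with this property. It is reduced by (G4). By minimality and Lemma \ref{lem:transform}(b), $\Omega(P)\in\cG$. Proposition \ref{prop:local}(b) now gives $T(P)\in\cG$. The last assertion follows from Proposition \ref{prop:local}(a).
\end{proof}

We obtain an analogue, for Mori domains, of Traverso's description of Noetherian seminormal rings by successive glueings \cite{T}.

\begin{corollary}\label{cor:structure}
For a domain $R$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $R$ is a seminormal Mori domain.
\item[\rm(ii)] $R$ is Mori and all its divisorial primes are reduced.
\item[\rm(iii)] For every $0\ne a\in R$, the ring $R$ can be obtained from DVR overrings and overrings in which $a$ is a unit by finitely many finite intersections and pinchings, all performed among the overrings of $R$.
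\end{itemize}
Under these conditions, $\ell_R(a)<\infty$ for every $0\ne a\in R$.
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii). Let $t\in T(P)$ with $t^2\in PR_P$. Then also $t^3\in PR_P$. Since $R_P$ is seminormal, $t\in R_P$, and hence $t\in PR_P$.

(ii)$\Rightarrow$(iii). Apply Theorem \ref{thm:descent} to the set of overrings obtainable as in (iii).

(iii)$\Rightarrow$(i). The starting rings $A$ satisfy $\ell_A(a)<\infty$. Lemma \ref{lem:meet} and Corollary \ref{cor:pullback} preserve this property, so $\ell_R(a)<\infty$ for all $a\neq0$. Thus $R$ is Mori.

Let $z^2,z^3\in R$, and choose $a\ne0$ with $az\in R$. We check that $z$ lies in every ring of the construction associated with $a$. This is clear for the starting rings and for intersections. Let $A$ be a pinching of $B$, with $z\in B$. If $z^2\in\m$, then $z\in\m$, because $\m$ is radical in $B$. Otherwise $z=z^3/z^2\in B\cap A_\m=A$.
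\end{proof}

The following example illustrates why we work relative to an element instead of descending from the complete integral closure.

\begin{example}
\textsl{There is a local integrally closed Mori domain $R$, with divisorial maximal ideal, such that $(R:R^*)=(0)$.}

Let $k$ be a field, $L:=k(u_0)$ and $B:=L[t_n,u_n\mid n\ge1]$. Put
\[
V_n:=B_{(t_n)},\qquad L_n:=L(t_j,u_j\mid j\ge1,\ j\ne n),\qquad W_n:=L_n+t_nV_n.
\]
Each $W_n$ is a pinching of the DVR $V_n$, hence is Mori. It is integrally closed because $L_n$ is algebraically closed in the residue field $L_n(u_n)$. A nonzero element of $T:=B\cap\bigcap_nW_n$ is a unit of $W_n$ unless it is divisible by $t_n$ in $B$. By Lemma \ref{lem:meet}, the integrally closed domain $T$ is Mori.

Let $N$ consist of the elements of $T$ with zero constant term, and put $R:=k+NT_N$. This local ring is a pinching of $T_N$, so it is Mori. It is integrally closed because $k$ is algebraically closed in $L$. Its maximal ideal $R\cap u_0^{-1}R$ is divisorial.

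For $n\ge1$ we have $t_nu_n^j\in R$ for all $j$, so $u_n\in R^*$. On the other hand, $R\subseteq W_n$ and $u_n\notin W_n$. An element of $(R:R^*)$ therefore lies in $t_nV_n$ for every $n$, and must be zero.
\end{example}

\section{Transfer of the Mori property}

From now on, $K$ denotes the quotient field of $R$. The \emph{leading coefficient} of a nonzero power series is its first nonzero coefficient. For an additive group $E$, we write $E[[X]]$ for the set of series with all coefficients in $E$.

Passing to power series destroys condition (P$^+$), but it leaves (P).

\begin{lemma}\label{lem:series}
If $A\subseteq B$ satisfy {\rm(P$^+$)}, then $A[[X]]\subseteq B[[X]]$ satisfy {\rm(P)}, with common ideal $\m[[X]]=\q_1[[X]]\cap\dots\cap\q_r[[X]]$.
\end{lemma}

\begin{proof}
The ideals $\q_i[[X]]$ are prime in $B[[X]]$, and $A[[X]]/\m[[X]]=D[[X]]$ is a domain. Let $b\in B[[X]]$ and $s\in A[[X]]\setminus\m[[X]]$, with $sb\in A[[X]]$. Since $D$ is a field, the image of $s$ is a power $X^j$ times a unit of $D[[X]]$. Hence the image $\bar b\in C[[X]]$ satisfies $X^j\bar b\in D[[X]]$. All coefficients of $\bar b$ therefore lie in $D$, and $b\in A[[X]]$.
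\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a Mori domain. Assume that $R_P[[X]]$ is Mori for every divisorial prime $P$ of $R$ that is not reduced. Then $R[[X]]$ is a Mori domain.
\end{theorem}

\begin{proof}
Let $0\ne f\in R[[X]]$ have order $e$ and leading coefficient $a$. Let $\cG$ be the set of overrings $A$ of $R$ such that $A[[X]]$ is Mori at $f$. We verify the hypotheses of Theorem \ref{thm:descent}.

\smallskip
\textbf{Claim 1.} \textsl{If $a$ is a unit of $A$, then $\ell_{A[[X]]}(f)\le e$.}

Here $f$ is associated to $X^e$. Let $I$ be an integral divisorial ideal containing $f$. Then $I^{-1}\subseteq X^{-e}A[[X]]$, and $I$ is the intersection of the ideals $A[[X]]\cap z^{-1}A[[X]]$, for $0\ne z\in I^{-1}$. If $z$ has order $-i<0$, this ideal is $X^iA[[X]]$. Otherwise it is the whole ring. Thus $I=X^iA[[X]]$ for some $0\le i\le e$.

\smallskip
\textbf{Claim 2.} \textsl{If $V$ is a DVR overring with normalized valuation $\nu$, then $\ell_{V[[X]]}(f)\le e+\nu(a)$.}

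The ring $V[[X]]$ is regular local, hence factorial, so its divisorial ideals are principal. A nonunit series has a nonunit constant term. Therefore $f/X^e$ has at most $\nu(a)$ prime factors, counted with multiplicity.

\smallskip
These claims give (G1) and (G2). Forming power series commutes with intersections, so Lemma \ref{lem:meet} gives (G3). Condition (G4) is our hypothesis. Finally, $\cG$ is closed under pinchings among overrings of $R$, by Lemma \ref{lem:series} and Corollary \ref{cor:pullback}. Hence $R\in\cG$. As $f$ was arbitrary, $R[[X]]$ is Mori.
\end{proof}

\begin{corollary}\label{cor:main}
If $R$ is a seminormal Mori domain, then $R[[X]]$ is a Mori domain. More precisely, for every $0\ne a\in R$ there is a constant $c(a)$ such that
\[
\ell_{R[[X]]}(f)\le c(a)(e+1)
\]
for all $f\in R[[X]]$ with order $e$ and leading coefficient $a$.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary \ref{cor:structure} and Theorem \ref{thm:main}. For the second, fix a construction of $R$ as in Corollary \ref{cor:structure}(iii). Claims 1 and 2 above give a bound of the required form for each starting ring. By Lemmas \ref{lem:meet} and \ref{lem:series} and Corollary \ref{cor:pullback}, each step preserves the existence of such a bound.
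\end{proof}

\begin{remark}
(a) The hypothesis of Theorem \ref{thm:main} holds whenever each $R_P$, for $P$ divisorial, is either seminormal or Noetherian. This includes the strong Mori domains of \cite{P}. By Roitman's examples \cite{R2}, the hypothesis cannot be omitted.

(b) Seminormality passes to $R[[X]]$ by \cite{BN}. Both seminormality and the Mori property descend to $R=R[[X]]\cap K$. So $R$ is a seminormal Mori domain if and only if $R[[X]]$ is one.
\end{remark}

Integral closedness does not pass to power series in general \cite{O}. To show that it does for Mori domains, we first locate the almost integral elements.

\begin{lemma}\label{lem:almost}
Let $R$ be a seminormal Mori domain, and let $S$ be a multiplicative subset of $A:=R[[X]]$, with $1\in S$ and $0\notin S$. Let $z$ be an element of the quotient field of $A$ that is almost integral over $A$, with $z\notin A_S$. Then there are a divisorial prime $P$ of $R$ and an element $s\in S$ such that
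\[
sz\in T(P)[[X]],\qquad s'z\notin R_P[[X]]\quad\text{for all }s'\in S.
\]
\end{lemma}

\begin{proof}
Choose $0\ne f\in A$ with $fz\in A$, and let $a$ be its leading coefficient. Let $\cG$ be the set of overrings $B$ of $R$ such that $sz\in B[[X]]$ for some $s\in S$.

The rings $K[[X]]$ and $V[[X]]$, for $V$ a DVR overring, are completely integrally closed. Hence they contain $z$, and (G2) holds. If $a$ is a unit of $B$, then $z\in B[[X]][X^{-1}]\cap K[[X]]=B[[X]]$, which gives (G1). Condition (G3) holds because $S$ is multiplicative, and (G4) is vacuous by Corollary \ref{cor:structure}. Since $R\notin\cG$, Theorem \ref{thm:descent} applies.
\end{proof}

\begin{theorem}\label{thm:normal}
A domain $R$ is an integrally closed Mori domain if and only if $R[[X]]$ is an integrally closed Mori domain.
\end{theorem}

\begin{proof}
Both properties descend to $R=R[[X]]\cap K$. Conversely, let $R$ be integrally closed and Mori. Then $R[[X]]$ is Mori by Corollary \ref{cor:main}.

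\smallskip
\textbf{Claim.} \textsl{Let $k\subseteq L$ be fields. If $w\in L[[X]]$ is integral over $k[[X]]$, then every coefficient of $w$ is algebraic over $k$.}

We may assume that $L$ is algebraically closed. The group of $k$-automorphisms of $L$ acts on the coefficients of series. The orbit of $w$ is finite, since it consists of roots of one monic polynomial. If $c\in L$ is transcendental over $k$, extend it to a transcendence basis. Replacing $c$ by $c^n$, for $n\geq1$, gives another transcendence basis, so some $k$-automorphism sends $c$ to $c^n$. Thus $c$ has an infinite orbit and cannot be a coefficient of $w$.

\smallskip
Suppose that an element $z$ of the quotient field is integral over $R[[X]]$, but $z\notin R[[X]]$. Lemma \ref{lem:almost}, with $S=\{1\}$, gives a divisorial prime $P$ such that $z\in T(P)[[X]]\setminus R_P[[X]]$. Put $M:=PR_P$ and $k:=R_P/M$. By Proposition \ref{prop:local}(a), $M=Q_1\cap\dots\cap Q_r$ for primes $Q_i$ of $T(P)$.

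Let $t$ be a coefficient of $z$. Apply the Claim to the image of $z$ over the quotient field of $T(P)/Q_i$. We obtain a monic polynomial $g_i$ over $R_P$ with $g_i(t)\in Q_i$. Then $(g_1\cdots g_r)(t)\in M\subseteq R_P$. Hence $t$ is integral over $R_P$, and so $t\in R_P$. This holds for every coefficient, contradicting $z\notin R_P[[X]]$.
\end{proof}

The same lemma determines the divisorial primes at which $R[[X]]$ differs from a Krull domain. For a Mori domain, the \emph{$t$-dimension} is the supremum of the numbers of terms in finite chains of (nonzero) divisorial primes.

\begin{proposition}
Let $R$ be a seminormal Mori domain and let $\p$ be a divisorial prime of $A:=R[[X]]$. Then either $A_\p$ is a DVR, or $\p=P[[X]]$ for a divisorial prime $P$ of $R$. Consequently,
\[
t\text{-}\dim R\ \le\ t\text{-}\dim R[[X]]\ \le\ t\text{-}\dim R+1.
\]
\end{proposition}

\begin{proof}
The domain $A$ is Mori, so by (M2) there is an element $z\in(A:\p)\setminus A_\p$. If $z\p\not\subseteq\p$, then $\p A_\p=z^{-1}A_\p$, and $A_\p$ is a DVR by (M4).

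Otherwise $z\p\subseteq\p$, so $z$ is almost integral over $A$. Take $P$ and $s$ from Lemma \ref{lem:almost}, with $S=A\setminus\p$. If $h\in P[[X]]$, then $hsz\in R_P[[X]]$. Hence $hs\notin S$, that is, $h\in\p$.

Conversely, suppose that $h\in\p\setminus P[[X]]$. Then $h(sz)\in R_P[[X]]$ and $h\notin(PR_P)[[X]]$. Lemma \ref{lem:series}, applied to $R_P\subseteq T(P)$, gives $sz\in R_P[[X]]$, a contradiction. Therefore $\p=P[[X]]$.

In a chain of divisorial primes of $A$, only the smallest can have a DVR as its localization. This gives the upper bound. For the lower bound, if $P$ is divisorial and $P=\bigcap_\lambda z_\lambda R$, then $P[[X]]=\bigcap_\lambda z_\lambda A$ is divisorial.
\end{proof}

We turn to several indeterminates. For any set $\Y$ of indeterminates, $R[[\Y]]$ denotes the full power series ring, whose elements are arbitrary formal sums of monomials with coefficients in $R$. The ring $K[[\Y]]$ is factorial \cite{CE}, \cite{N}.

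The plan is to project a chain of divisorial ideals to one indeterminate without collapsing it. Choosing one substitution that preserves countably many witnesses is the idea behind the results over uncountable fields in \cite{CG} and \cite{R1}. Here Baire's theorem takes the place of the uncountable field.

\begin{lemma}\label{lem:baire}
For $n\ge0$, let $W_n$ be an additive subgroup of $K$, and let $w_n\in K[[\Y]]$ have a coefficient outside $W_n$. Then there is a ring homomorphism $\pi:K[[\Y]]\to K[[X]]$ such that $\pi(R[[\Y]])\subseteq R[[X]]$ and $\pi(w_n)\notin W_n[[X]]$ for every $n$.
\end{lemma}

\begin{proof}
For each $n$, select a monomial of $w_n$ whose coefficient is outside $W_n$. Set equal to zero all indeterminates that occur in none of the selected monomials. After adjoining unused indeterminates if necessary, we may assume that $\Y=\{Y_1,Y_2,\dots\}$.

Let $\mathcal S:=\prod_{i\ge1}X^i\mathbb Z[[X]]$. This is a complete metric space in which the balls are the congruence classes modulo the powers of $X$. For $\psi\in\mathcal S$, the substitution $Y_i\mapsto\psi_i$ defines a ring homomorphism $K[[\Y]]\to K[[X]]$ that carries $R[[\Y]]$ into $R[[X]]$. By Baire's theorem, it suffices to prove the following.

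\smallskip
\textbf{Claim.} \textsl{If $w$ has a coefficient outside an additive subgroup $W$ of $K$, then $U:=\{\psi\in\mathcal S\mid w(\psi)\notin W[[X]]\}$ is open and dense.}

The coefficient of $X^j$ in $w(\psi)$ depends only on $\psi$ modulo $X^{j+1}$, so $U$ is open.

Consider a congruence class modulo $X^N$, with $N\ge2$. It has a representative $\theta$ whose entries are polynomials and are zero for $i\geq N$. Choose $d\ge N$ such that some monomial in $Y_1,\dots,Y_d$ has its coefficient in $w$ outside $W$. Put
\[
w':=w(\theta_1+Y_1,\dots,\theta_d+Y_d,0,0,\dots)\in K[[X,Y_1,\dots,Y_d]].
\]
Setting $X=0$ shows that $w'$ has a coefficient outside $W$. Among the monomials $X^{\alpha_0}Y_1^{\alpha_1}\cdots Y_d^{\alpha_d}$ having such a coefficient, choose the one for which $(\alpha_d,\dots,\alpha_0)$ is lexicographically least.

Take an integer $b>\max(N,\alpha_0,\dots,\alpha_d)$, and substitute $Y_i=X^{b^i}$ for $1\le i\le d$. The chosen monomial acquires degree $m:=\sum_i\alpha_ib^i$, and every lexicographically larger monomial acquires a larger degree. The coefficient of $X^m$ is thus the sum of one element outside $W$ and finitely many elements of $W$. Hence $\theta+(X^b,X^{b^2},\dots,X^{b^d},0,0,\dots)$ lies in $U$ and in the given congruence class.
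\end{proof}

\begin{theorem}\label{thm:many}
Let $R$ be any domain such that $R[[X]]$ is Mori. Then $R[[\Y]]$ and $R[\Y]$ are Mori for every set $\Y$ of indeterminates.
\end{theorem}

\begin{proof}
Put $A:=R[[\Y]]$ and $B:=K[[\Y]]$. Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are integral divisorial ideals of $A$. Since $B$ is factorial, we may discard finitely many terms and assume that $(B:I_n)$ is independent of $n$.

Fix $0\ne f\in I_1$. For each $n$, choose $x_n\in I_{n+1}$ and $z_n\in(A:I_n)$ with $x_nz_n\notin A$. Set $g_n:=fz_n\in A$ and $u_{mn}:=x_mz_n$. Then, for all $m,n\geq1$,
\[
u_{mn}\in B,\qquad x_mg_n=fu_{mn},\qquad u_{nn}\notin A,\qquad u_{mn}\in A\ \text{ if }m<n.
\]

Apply Lemma \ref{lem:baire} with $(w_0,W_0)=(f,0)$ and $(w_n,W_n)=(u_{nn},R)$ for $n\ge1$. We obtain $\pi$ with $\pi(f)\ne0$ and $\pi(u_{nn})\notin R[[X]]$ for every $n$. Consider the divisorial ideals
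\[
J_n:=\bigl(\pi(f),\pi(x_1),\dots,\pi(x_{n-1})\bigr)^v
\]
of $R[[X]]$. The element $\pi(g_n)/\pi(f)$ multiplies the displayed generators into $R[[X]]$, so it belongs to $J_n^{-1}$. Its product with $\pi(x_n)$ is $\pi(u_{nn})\notin R[[X]]$. Hence $J_n\subsetneq J_{n+1}$ for every $n$, contrary to the hypothesis. Thus $A$ is Mori.

Finally, $R[\Y]=K[\Y]\cap R[[\Y]]$ is Mori by Lemma \ref{lem:meet}.
\end{proof}

The corresponding passage from one indeterminate to two for factoriality is Bayart's problem; see \cite{TNNVN} and \cite{Pa}. Combining Corollary \ref{cor:main} with Theorems \ref{thm:normal} and \ref{thm:many}, we arrive at the following statement.

\begin{corollary}
Let $R$ be a seminormal Mori domain. Then $R[[\Y]]$ and $R[\Y]$ are Mori domains for every set $\Y$ of indeterminates. If $R$ is integrally closed, then $R[[X_1,\dots,X_n]]$ is an integrally closed Mori domain for every $n\ge1$. \qed
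\end{corollary}

\end{document}
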